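\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\sh}{\sharp}
\newcommand{\pa}{\partial}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Coisotropic embeddings beyond pre-Poisson submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Zambon asked which submanifolds of a Poisson manifold are coisotropic in some Poisson-Dirac submanifold, and whether the latter is unique. They proved existence and uniqueness for pre-Poisson submanifolds. We extend both statements to a larger class, the weakly pre-Poisson submanifolds. Our condition is also necessary when the characteristic distribution has constant rank, and when transversality to the symplectic leaves fails by at most two dimensions, as it does for every submanifold of a log-symplectic manifold. The bound two is optimal: with three dimensions, existence is not determined by the infinite jet of the Poisson structure along the submanifold, and uniqueness fails. For arbitrary submanifolds the question contains the local solvability of any system of partial differential equations, and it is undecidable for polynomial Poisson structures.
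\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In symplectic geometry one constant rank condition governs coisotropic embeddings, both inside a given symplectic manifold (Marle \cite{Ma}) and for abstract manifolds with a closed 2-form (Gotay \cite{Go}). Cattaneo and Zambon \cite{CZ} took up both problems in Poisson geometry. This paper is about the first one.

Let $C$ be a submanifold of a Poisson manifold $(P,\Pi)$. By a \emph{thickening} of $C$ we mean a Poisson-Dirac submanifold $Q\subset P$ in which $C$ lies as a coisotropic submanifold. Two thickenings are \emph{neighborhood equivalent} if a Poisson diffeomorphism, equal to the identity on $C$, maps a neighborhood of $C$ in one onto a neighborhood of $C$ in the other. In these terms the question of \cite{CZ} reads:
\begin{quote}
Which submanifolds $C$ have a thickening? To what extent is it unique up to neighborhood equivalence?
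\end{quote}
The answer involves the Dirac structure $L_C$ which $C$ inherits point-wise, and the integers
$$a=\dim (N^*C\cap\sh^{-1}TC),\qquad k=\dim(TC\cap\sh N^*C),\qquad \delta=a-k,$$
viewed as functions on $C$. Thus $k$ is the rank of the characteristic distribution of $C$, and $\delta$ is the codimension of $TC+T\cO$ in $TP$, where $\cO$ denotes the symplectic leaves.

The main theorem of \cite{CZ} (Thms.~3.3 and 4.3 there) concerns \emph{pre-Poisson} submanifolds, those for which $a$ is constant; this class goes back to Calvo and Falceto \cite{CaFa}. It states that they have a cosymplectic thickening, unique up to neighborhood equivalence. Section 5 of \cite{CZ} gives a necessary condition too, and examples showing a gap between the two conditions. Later Geudens \cite{Ge} obtained a normal form for coregular submanifolds, those for which $\delta$ is constant, and used it to prove the uniqueness of minimal abstract coisotropic embeddings conjectured in \cite{CZ}. Coregularity does not produce new submanifolds with a thickening: by Thm.~\ref{iff} below, a connected coregular submanifold has one only if it is pre-Poisson. The possible degrees of regularity of Poisson-Dirac submanifolds were sorted out by Brambila, Frejlich and Mart\'inez Torres \cite{BFM}, and coisotropic submanifolds of log-symplectic manifolds were studied by Geudens and Zambon \cite{GZ}.

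In the first part of the paper (sections \ref{exist}--\ref{dq}) we enlarge the class of \cite{CZ}. We call $C$ \emph{weakly pre-Poisson of rank $r$} if every point has a neighborhood on which either $a\equiv r$, or $k\equiv r$ and $L_C$ is smooth. This depends only on the values of $\Pi$ at the points of $C$, and it allows $a$, $k$ and $\delta$ all to jump. We prove that \emph{such a submanifold has a thickening of dimension $\dim C+r$, and that any two thickenings of this dimension are neighborhood equivalent} (Thms.~\ref{emb} and \ref{uniq}). Unlike the pre-Poisson condition, ours is necessary in wide generality (Thm.~\ref{iff}). For connected $C$ the outcome is:

\begin{center}
\begin{tabular}{l|l}
Assumption & $C$ has a thickening if and only if\\
\hline
$\Pi$ has constant rank along $C$ & $C$ is pre-Poisson\\
$k$ is constant & $L_C$ is smooth\\
$L_C$ is continuous & $L_C$ is smooth and $k$ is constant\\
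$\delta\le 2$ & $C$ is weakly pre-Poisson\\
\end{tabular}
\end{center}
\medskip

\noindent In the last case, if $C$ is not pre-Poisson, \emph{all} its thickenings are neighborhood equivalent. This case covers every submanifold of a Poisson manifold whose leaves have codimension at most two, for instance of a log-symplectic manifold. In section \ref{dq} we extend the quantization theorem of \cite{CZ} accordingly.

One would like a criterion with no assumption on $C$. We show that this is too much to ask, in two precise senses. First, the bound $\delta\le2$ is optimal. There are two Poisson structures on $\RR^5$ which agree to infinite order along a plane $C$, such that $C$ has a thickening for one and not for the other (Ex.~\ref{flat}). For a third structure, $C$ has infinitely many inequivalent thickenings, although their dimension is forced (Ex.~\ref{many}). In both examples $\delta\le3$. Second, in the last part of the paper (section \ref{arb}) we attach to any first order system of partial differential equations an explicit Poisson structure and a linear subspace, which has a thickening exactly when the system is locally solvable. It follows that \emph{no algorithm decides whether a coordinate subspace of $\RR^N$ has a thickening for a given Poisson structure with integer polynomial coefficients} (Thm.~\ref{univ}).

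Several of our tools are borrowed. Poisson sprays were used to build symplectic realizations by Crainic and M\u{a}rcu\c{t} \cite{CM}, and the gauge identity we need for them is due to Frejlich and M\u{a}rcu\c{t} \cite{FM}. Geudens \cite{Ge} applied the spray exponential to a subbundle over a coregular submanifold. We use it without coregularity, and interpolate between it and the construction of \cite{CZ}. Our uniqueness proof combines \cite[Thm.~4.3]{CZ} with a relative version of Geudens' uniqueness theorem. The passage from Diophantine to differential equations in section \ref{arb} is that of Denef and Lipshitz \cite{DL}.\\

\textbf{Conventions:} Everything is $C^\infty$. Submanifolds are embedded, and all their components have the same dimension. We write $\sh\xi=\Pi(\xi,\bullet)$, so that $\sh\xi=\xi(X)Y-\xi(Y)X$ for $\Pi=X\wedge Y$. We identify a manifold with the zero section of any vector bundle over it.

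\section{Basic definitions}\label{def}

We refer to \cite{Bu} for Dirac geometry. A Dirac structure on a vector space $V$ is a maximal isotropic subspace $L\subset V\oplus V^*$. It amounts to a subspace of $V$ with a 2-form $\omega$, where $\omega(v,\bullet)$ is the restriction of $\xi$ whenever $(v,\xi)\in L$. Its \emph{kernel} is $L\cap V$. The kernel is zero iff $L$ is the graph $\{(\sh\xi,\xi)\}$ of a bivector. The pullback by a linear map $f$ and the gauge transformation by a 2-form $B$ are
$$f^*L=\{(v,f^*\xi):(fv,\xi)\in L\},\qquad \tau_BL=\{(v,\xi+i_vB):(v,\xi)\in L\}.$$
They satisfy $(fg)^*=g^*f^*$ and $f^*\tau_BL=\tau_{f^*B}f^*L$. On manifolds these operations are performed point-wise. The pullback of a Dirac structure by a smooth map need not be a smooth subbundle. When it is, for instance when the map is a submersion, it is a Dirac structure.

For a Poisson manifold $(P,\Pi)$ let $L_P$ be the graph of $\Pi$, and for a submanifold $Q$ let $L_Q$ be the pullback of $L_P$ to $Q$. One calls $Q$ \emph{Poisson-Dirac} \cite{CrF} if $L_Q$ is the graph of a smooth bivector $\Pi_Q$. In that case $\Pi_Q$ is Poisson, $TQ\cap\sh N^*Q=0$, and
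\begin{equation}\label{sharpQ}
\sh_Q(\xi|_{TQ})=\sh\xi\qquad\text{whenever }\sh\xi\in TQ.
\end{equation}
Every covector of $Q$ has an extension $\xi$ of this kind, and the image of $\sh_Q$ is $TQ\cap T\cO$. The condition $TQ\oplus\sh N^*Q=TP|_Q$ is open on $Q$. Where it holds $Q$ is called \emph{cosymplectic}, and there it is Poisson-Dirac. A submanifold $C\subset Q$ is \emph{coisotropic} in $Q$ if $\sh_Q$ maps its conormal bundle $N_Q^*C$ into $TC$. The same words are used for subspaces of a Poisson vector space.

For any submanifold $C\subset P$ we put
$$A:=N^*C\cap\sh^{-1}TC,\qquad K:=\sh A=TC\cap\sh N^*C=L_C\cap TC.$$
Their ranks are $a$ and $k$, and $\delta=a-k$ is the rank of $N^*C\cap\ker\sh=(TC+T\cO)^\circ$. Since $A$ is the kernel of the skew form $\Pi$ on $N^*C$, the function $a$ is upper semicontinuous and
\begin{equation}\label{parity}
a\equiv\codim C\pmod 2 .
\end{equation}

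\begin{defi}\label{weak}
A submanifold $C\subset P$ is \emph{weakly pre-Poisson of rank $r$} if it is the union of two open subsets $C_+$ and $C_-$, possibly empty, such that
\begin{itemize}
\item[$(+)$] $a\equiv r$ on $C_+$,
\item[$(-)$] $L_C$ is smooth and $k\equiv r$ on $C_-$.
\end{itemize}
\end{defi}

Pre-Poisson submanifolds are those for which one can take $C_+=C$. Poisson-Dirac submanifolds are weakly pre-Poisson of rank zero, with $C_-=C$. In general $A|_{C_+}$ and $K|_{C_-}$ are smooth vector bundles of rank $r$, and $\sh\colon A\to K$ is an isomorphism over $C_+\cap C_-$. Gluing along it we obtain a vector bundle $E\to C$ of rank $r$.

We will use two standard facts. The first (see e.g. the appendix of \cite{Ge}) is that a smooth map which embeds a submanifold, and has injective derivative at the points of that submanifold, is an embedding on a neighborhood of it. The second is Moser's argument for Dirac structures.

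\begin{lemma}\label{moser}
Let $L$ be a Dirac structure on a manifold, $B_t$ a smooth family of closed 2-forms with $B_0=0$, and $(X_t,\beta_t)$ a smooth family of sections of $L_t:=\tau_{B_t}L$. Wherever the flow $\phi_t$ of $X_t$ exists up to time one,
$$\phi_1^*L_1=\tau_\Theta L,\qquad \Theta=\int_0^1\phi_t^*(\dot B_t+d\beta_t)\,dt.$$
\end{lemma}
\begin{proof}
The $L_t$ have the same leaves, and the flow preserves each of them. On a leaf, the closed 2-form of $L_t$ is $\omega_t=\omega_0+B_t$, and $i_{X_t}\omega_t=\beta_t$. So $\frac{d}{dt}\phi_t^*\omega_t=\phi_t^*(\dot B_t+d\beta_t)$ there. A Dirac structure is determined by its leaves and their 2-forms.
\end{proof}

\section{Existence of thickenings for weakly pre-Poisson submanifolds}\label{exist}

Three lemmas of linear algebra come first. In the first two, which are close to \cite[Lemma 3.1]{CZ}, $C\subset W$ are subspaces of a Poisson vector space, and $A=C^\circ\cap\sh^{-1}C$, $K=\sh A$ have dimensions $a$, $k$. We regard $(W/C)^*$ as a subspace of $W^*$ and put $r=\dim W/C$.

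\begin{lemma}\label{bounds}
Suppose that $W$ is Poisson-Dirac and $C$ is coisotropic in $W$. Then the restriction map $A\to(W/C)^*$ is onto, its kernel is $W^\circ\cap\ker\sh$, and $K=\sh_W(W/C)^*$. In particular
$$k\le r\le a,$$
and $r=a$ iff $W$ is cosymplectic.
\end{lemma}
\begin{proof}
Any $\eta\in(W/C)^*$ has an extension $\xi$ with $\sh\xi=\sh_W\eta$. This vector lies in $C$, so $\xi\in A$, proving surjectivity. By \eqref{sharpQ} we have $\sh_W(\xi|_W)=\sh\xi$ for all $\xi\in A$, which gives the formula for $K$. The kernel $A\cap W^\circ$ equals $W^\circ\cap\ker\sh$ because $W\cap\sh W^\circ=0$. It vanishes iff $\sh W^\circ$ has the dimension of a complement to $W$.
\end{proof}

\begin{lemma}\label{cosy}
If the restriction map $A\to(W/C)^*$ is bijective, then $W$ is cosymplectic and $C$ is coisotropic in $W$.
\end{lemma}
\begin{proof}
Let $\xi\in W^\circ$ with $\sh\xi\in W$. For all $\alpha\in A$ we have $\alpha(\sh\xi)=-\xi(\sh\alpha)=0$, so surjectivity gives $\sh\xi\in C$. Then $\xi\in A\cap W^\circ$, and injectivity gives $\xi=0$. Hence $W$ is cosymplectic. Every element of $(W/C)^*$ is $\alpha|_W$ for some $\alpha\in A$, and $\sh_W(\alpha|_W)=\sh\alpha\in C$.
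\end{proof}

The third lemma is the linear algebra behind Gotay's construction.

\begin{lemma}\label{gotay}
Let $L$ be a Dirac structure with kernel $K$ on a vector space $C$, and $\pi\colon C\oplus K^*\to C$ the projection. Let $B$ be a 2-form on $C\oplus K^*$ whose restriction to $C$ is zero and such that
\begin{equation}\label{Bcond}
B(e,v)=-e(v)\qquad\text{for all }e\in K^*,\ v\in K.
\end{equation}
Then $\tau_B\pi^*L$ is the graph of a bivector, for which $C$ is coisotropic.
\end{lemma}
\begin{proof}
Let $(v+e,\eta)\in\tau_B\pi^*L$, where $v\in C$, $e\in K^*$ and $\eta|_C=0$. This means that
$$\eta-i_{v+e}B=\pi^*\zeta\qquad\text{with }(v,\zeta)\in L.$$
As $L$ is isotropic, $\zeta$ annihilates $K$. Restricting the equation to $K$ gives $e=0$. Restricting it to $C$ then gives $\zeta=0$, so $v\in K$. Evaluating it on $e'\in K^*$ gives $\eta(e')=e'(v)$. Thus $\eta=0$ forces $v+e=0$, so $\tau_B\pi^*L$ is the graph of a bivector. The conclusion $e=0$ says that $C$ is coisotropic.
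\end{proof}

Turning to manifolds, we first treat the part $C_-$.

\begin{prop}\label{spray}
Let $M$ be a submanifold of a Poisson manifold $P$ such that $L_M$ is smooth and its kernel $K$ has constant rank. Let $\pi\colon K^*\to M$ be the projection. Choose a linear connection $\nabla$ on $T^*P$ and a bundle map $j\colon K^*\to T^*P|_M$ with $j(e)|_K=-e$. These choices determine, on a neighborhood of $M$ in $K^*$, a map $F$ to $P$ and a 1-form $\lambda$ such that:
\begin{itemize}
\item[a)] $F$ is the inclusion on $M$. At points of $M$ its derivative is $v+e\mapsto v+\sh j(e)$, and is injective.
\item[b)] $\lambda$ vanishes at points of $M$, and there $B=d\lambda$ satisfies the assumptions of Lemma \ref{gotay}.
\item[c)] $F^*L_P=\tau_{d\lambda}\pi^*L_M$.
\end{itemize}
\end{prop}
\begin{proof}
The first step is taken from \cite{CM,FM}. Let $\pr\colon T^*P\to P$ be the projection and $\theta$ the tautological 1-form. Let $X$ be the vector field on $T^*P$ whose value at $\xi$ is the $\nabla$-horizontal lift of $\sh\xi$. It vanishes on the zero section, so near the zero section its flow $\phi_t$ exists up to time one. The pair $(X,\theta)$ is a section of $\pr^*L_P$. By Lemma \ref{moser},
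$$(\pr\circ\phi_1)^*L_P=\tau_{d\Lambda}\pr^*L_P,\qquad\text{where }\Lambda=\int_0^1\phi_t^*\theta\,dt.$$
Put $F=\pr\circ\phi_1\circ j$ and $\lambda=j^*\Lambda$. The map $\pr\circ j$ is $\pi$ followed by the inclusion of $M$, so pulling back the last identity by $j$ gives c). This is a point-wise operation and needs no rank assumption.

In local coordinates $X$ reads $\dot x=\sh\xi$, $\dot\xi=O(|\xi|^2)$. Hence at a point of the zero section the derivative of $\phi_t$ is $(v,\xi)\mapsto(v+t\sh\xi,\xi)$. This gives the formula in a). For $\xi\in A$ and $v\in TM$ we have
\begin{equation}\label{pairing}
\xi\big(v+\sh j(e)\big)=-j(e)(\sh\xi)=e(\sh\xi).
\end{equation}
Since $\sh A=K$, the derivative of $F$ is injective.

The form $\theta$ vanishes on the zero section, which $\phi_t$ fixes. So $\lambda$ vanishes at points of $M$, and $d\lambda$ pulls back to zero on $M$. Finally, along the zero section $d\theta((v,\xi),(v',\xi'))=\xi(v')-\xi'(v)$. Therefore $d\lambda(e,v)=j(e)(v)$ for $v\in TM$, which implies \eqref{Bcond}.
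\end{proof}

\begin{thm}\label{emb}
A weakly pre-Poisson submanifold $C\subset P$ of rank $r$ has a thickening of dimension $\dim C+r$.
\end{thm}
\begin{proof}
We embed a neighborhood of $C$ in $E^*$ into $P$. For $e\in E_p^*$ define $\hat e\in A_p^*$ by $\hat e=e$ if $p\in C_+$, and by $\hat e=e\circ\sh$ if $p\in C_-$. The two definitions agree on the overlap, and $e\mapsto\hat e$ is injective.

Over $C_+$ choose a bundle map $h\colon A^*\to TP|_{C_+}$ such that $\xi(h(e))=e(\xi)$ for all $\xi\in A$. Over $C_-$ let $F_-$ be a map given by Prop.~\ref{spray}. Fix a Riemannian metric on $P$, with exponential map $\Exp$. Near the zero section of $E^*|_{C_-}$ we can write $F_-(e)=\Exp_p G(e)$ for $e\in E_p^*$, where $G$ is smooth, $G(e)\in T_pP$, and $G$ maps the zero section to the zero section. Let $\{1-\chi,\chi\}$ be a partition of unity subordinate to $\{C_+,C_-\}$, and define
$$F(e):=\Exp_p\Big((1-\chi(p))\,h(e)+\chi(p)\,G(e)\Big),\qquad e\in E_p^*.$$
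This is a smooth map on a neighborhood of $C$ in $E^*$, and it is the inclusion on $C$. Its derivative at $p\in C$ is $v+e\mapsto v+\ell(e)$, where $\ell=(1-\chi)h+\chi\,\sh j$. By \eqref{pairing} and the choice of $h$,
\begin{equation}\label{ell}
\xi(\ell(e))=\hat e(\xi)\qquad\text{for all }\xi\in A_p,\ e\in E_p^*.
\end{equation}
As $A_p$ annihilates $T_pC$, the derivative is injective. After shrinking its domain $F$ is an embedding. Its image $Q$ contains $C$ and has dimension $\dim C+r$.

It remains to see that every $p\in C$ has a neighborhood in $Q$ which is Poisson-Dirac, and that $T_pC$ is coisotropic in $T_pQ$. The union of these neighborhoods is then a thickening.

If $p\in C_+$, then \eqref{ell} says that $A_p\to(T_pQ/T_pC)^*$ is bijective. By Lemma \ref{cosy}, $T_pC$ is coisotropic in $T_pQ$, and $Q$ is cosymplectic at $p$, hence near $p$.

If $p\notin C_+$, then $\chi\equiv1$ near $p$, so $F=F_-$ near $p$. There $F^*L_Q=F^*L_P=\tau_{d\lambda}\pi^*L_C$, which is smooth because $L_C$ is smooth on $C_-$. By Lemma \ref{gotay} its kernel is zero at $p$, hence near $p$, and $T_pC$ is coisotropic.
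\end{proof}

\section{Uniqueness of thickenings for weakly pre-Poisson submanifolds}\label{uniqsec}

Over $C_+$ we will rely on \cite[Thm.~4.3]{CZ}, which states that any two cosymplectic thickenings of a pre-Poisson submanifold are neighborhood equivalent. Over $C_-$ we need the following extension property. The case $Z=\emptyset$ is the uniqueness theorem of Geudens \cite[Section 5]{Ge}.

\begin{prop}\label{rel}
Let $Q_0$ and $Q_1$ be Poisson manifolds containing $M$ as a coisotropic submanifold of codimension $r$. Assume that they induce on $M$ the same smooth Dirac structure $L$, with kernel $K$ of constant rank $r$. Let $Z\subset M$ be closed, and let $\psi$ be a Poisson diffeomorphism from a neighborhood of $Z$ in $Q_0$ onto an open subset of $Q_1$, which fixes the points of $M$ in its domain. Then there is a Poisson diffeomorphism $\varphi$ between neighborhoods of $M$ in $Q_0$ and $Q_1$ which is the identity on $M$ and agrees with $\psi$ near $Z$.
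\end{prop}
\begin{proof}
Shrinking $Q_0$ and $Q_1$, we may assume that $M$ is closed in both. Choose data $(\nabla^0,j_0)$ for $M\subset Q_0$ as in Prop.~\ref{spray}. Transporting them by $\psi$ gives data for $M\subset Q_1$ near $Z$, because $d\psi$ is the identity on $TM$. The possible data form a convex set. So with a cut-off function we find data $(\nabla^1,j_1)$ for all of $M\subset Q_1$ which agree with the transported ones near $Z$.

Let $F_i$ and $\lambda_i$ be the resulting maps and 1-forms. Since $\dim Q_i=\dim M+r$, each $F_i$ is a diffeomorphism from a neighborhood of $M$ in $K^*$ onto a neighborhood of $M$ in $Q_i$. The cotangent lift of $\psi$ preserves the tautological form. Near the points of $Z$ it also relates $j_0$ to $j_1$, and the two vector fields $X$ in the proof of Prop.~\ref{spray}, whose flows fix those points. Hence
\begin{equation}\label{agree}
F_1=\psi\circ F_0\quad\text{and}\quad\lambda_1=\lambda_0\qquad\text{on a neighborhood of $Z$ in $K^*$.}
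\end{equation}

Put $\mu=\lambda_1-\lambda_0$ and $L_t=\tau_{d(\lambda_0+t\mu)}\pi^*L$, so that $L_i=F_i^*L_{Q_i}$ for $i=0,1$. The assumptions of Lemma \ref{gotay} are preserved by convex combinations. So on some neighborhood of $M$ all the $L_t$, $t\in[0,1]$, are graphs of Poisson bivectors. Let $\sh_t$ be their sharp maps. The vector field $-\sh_t\mu$ vanishes on $M$ and on a neighborhood of $Z$. Near $M$ its flow $\phi_t$ therefore exists up to time one, and it fixes $M$ and that neighborhood of $Z$. Lemma \ref{moser}, with $B_t=t\,d\mu$ and $\beta_t=-\mu$, gives $\phi_1^*L_1=L_0$. By \eqref{agree}, $\varphi:=F_1\circ\phi_1\circ F_0^{-1}$ has the required properties.
\end{proof}

\begin{thm}\label{uniq}
Let $C\subset P$ be weakly pre-Poisson of rank $r$. Any two thickenings $Q_0$, $Q_1$ of $C$ of dimension $\dim C+r$ are neighborhood equivalent.
\end{thm}
\begin{proof}
Let $\{1-\chi,\chi\}$ be a partition of unity subordinate to $\{C_+,C_-\}$. Put $Z_+=\supp(1-\chi)$, $Z_-=\supp\chi$ and $Z=Z_+\cap Z_-$.

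By Lemma \ref{bounds} both $Q_i$ are cosymplectic along $C_+$, hence near $C_+$. So \cite[Thm.~4.3]{CZ} provides a Poisson diffeomorphism $\psi$ between neighborhoods of $C_+$ in $Q_0$ and $Q_1$ which is the identity on $C_+$. By functoriality of the pullback both $Q_i$ induce $L_C$ on $C$. We can thus apply Prop.~\ref{rel} to $M=C_-$, the set $Z$, and the restriction of $\psi$ to a small neighborhood of $Z$. We obtain a Poisson diffeomorphism $\varphi$ between neighborhoods of $C_-$, which is the identity on $C_-$ and agrees with $\psi$ on an open set $N\supset Z$.

Replace $Q_0$ by a tubular neighborhood of $C$, so that it fibers over $C$. Remove from it the points over $Z_+$ where $\psi$ is not defined, the points over $Z_-$ where $\varphi$ is not defined, and the points over $Z$ outside $N$. These three sets are closed and disjoint from $C$. On what remains, use $\psi$ over $\{\chi<1\}$ and $\varphi$ over $\{\chi>0\}$. The result is a well-defined Poisson map, which is a local diffeomorphism and is the identity on $C$. It is a diffeomorphism on a smaller neighborhood of $C$.
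\end{proof}

\begin{remark}
The equivalence need not come from a Poisson diffeomorphism of $P$. In $(\RR^4,\pa_1\wedge\pa_2+x_3\,\pa_3\wedge\pa_4)$ the $x_1$-axis is weakly pre-Poisson of rank one. The leaf $\{x_3=x_4=0\}$ is a thickening. So is the surface $\{x_3=x_2^3,\ x_4=0\}$, which up to a change of coordinates is an example from \cite{BFM}, and which lies in no leaf.
\end{remark}

\section{Conditions and examples}\label{ex}

We now ask when the condition of Definition \ref{weak} is necessary. The following simple observation will be used several times.

\begin{lemma}\label{const}
Let $Q\subset P$ be a Poisson-Dirac submanifold and $S\subset Q$ a connected subset on which $\Pi$ has constant rank. Then the rank of $\Pi_Q$, which is $\dim(TQ\cap T\cO)$, is constant on $S$.
\end{lemma}
\begin{proof}
The rank of a smooth bivector is lower semicontinuous. Over $S$ both $TQ$ and $T\cO$ are continuous subbundles of $TP$, so the rank of their intersection is upper semicontinuous.
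\end{proof}

Let $Q$ be a thickening of $C$ and $r=\dim Q-\dim C$. By Lemma \ref{bounds} we have $k\le r\le a$ on $C$. We call $Q$ \emph{extremal} if at each point of $C$ one of the two inequalities is an equality. Geometrically, at each point either $C$ is transverse inside $Q$ to the symplectic leaf of $Q$, or $Q$ is cosymplectic.

\begin{prop}\label{extremal}
Let $C$ be any submanifold of $P$.
\begin{itemize}
\item[a)] If $C$ has a thickening, then $k$ is lower semicontinuous, and $L_C$ is smooth on every open set where $k$ is constant.
\item[b)] $C$ has an extremal thickening of dimension $\dim C+r$ iff it is weakly pre-Poisson of rank $r$.
\end{itemize}
\end{prop}
\begin{proof}
a) By Lemma \ref{bounds}, $K$ is the image of the bundle map $\sh_Q\colon N_Q^*C\to TC$. So $k$ is lower semicontinuous. Where $k$ is constant, $K$ and its annihilator $K^\circ\subset T^*Q|_C$ are smooth subbundles. A covector $\eta$ of $Q$ satisfies $\sh_Q\eta\in TC$ iff $\eta\in K^\circ$. Hence $L_C$ is the image of $K^\circ$ under the smooth bundle map $\eta\mapsto(\sh_Q\eta,\eta|_{TC})$. This image has constant rank $\dim C$, so it is smooth.

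b) The thickening of Thm.~\ref{emb} is extremal. Conversely, given an extremal thickening, put $C_+=\{a=r\}$ and $C_-=\{k=r\}$. These sets cover $C$. They are open, since $a\ge r$ is upper and $k\le r$ is lower semicontinuous. By a), $L_C$ is smooth on $C_-$.
\end{proof}

\begin{thm}\label{iff}
Let $C$ be a connected submanifold of a Poisson manifold $(P,\Pi)$.
\begin{itemize}
\item[a)] Suppose that $\delta\le2$ on $C$. Then $C$ has a thickening iff it is weakly pre-Poisson. If moreover $C$ is not pre-Poisson, then all its thickenings have the same dimension and are neighborhood equivalent.
\item[b)] Suppose that $k$ is constant or that $L_C$ is continuous. Then $C$ has a thickening iff $k$ is constant and $L_C$ is smooth. In that case the least dimension of a thickening is $\dim C+k$, and all thickenings of this dimension are neighborhood equivalent.
\item[c)] Suppose that $\Pi$ has constant rank along $C$. Then $C$ has a thickening iff it is pre-Poisson.
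\end{itemize}
\end{thm}
\begin{proof}
In each case the stated condition is sufficient by Thm.~\ref{emb}. So let $Q$ be a thickening and $r=\dim Q-\dim C$.

a) If $a$ is constant there is nothing to prove. Suppose it is not. We have $r\le a=k+\delta\le r+2$, and by \eqref{parity} all values of $a$ have the same parity. So $a$ takes exactly the values $r$ and $r+2$. In particular $r=\min a$ does not depend on $Q$. Where $a=r+2$ we have $k=a-\delta\ge r$, hence $k=r$. Thus $Q$ is extremal, and $C$ is weakly pre-Poisson of rank $r$ by Prop.~\ref{extremal} b). Uniqueness follows from Thm.~\ref{uniq}.

b) If $L_C$ is continuous, then $k=\dim(L_C\cap TC)$ is upper semicontinuous. By Prop.~\ref{extremal} a) it is also lower semicontinuous, hence constant. If $k$ is constant, the same proposition shows that $L_C$ is smooth. So $C$ is weakly pre-Poisson of rank $k$. The last claims follow from $r\ge k$ and Thms.~\ref{emb} and \ref{uniq}.

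c) By Lemma \ref{const}, $TQ+T\cO$ has constant rank along $C$. By Lemma \ref{bounds} its codimension is $a-r$.
\end{proof}

Since $\delta$ is at most the corank of $\Pi$, part a) applies to every connected submanifold as soon as the leaves of $P$ have codimension at most two. The first example shows that new cases occur there, and that both parts of Definition \ref{weak} may be needed at once.

\begin{ep}\label{curves}
Let $P$ be log-symplectic, so that $\Pi$ is non-degenerate off a hypersurface and has corank two on it. Let $C$ be a connected curve not contained in that hypersurface. Off the hypersurface $(k,a)=(1,1)$. On it, $(k,a)=(1,3)$ where $C$ is tangent to the leaf, and $(k,a)=(0,1)$ where it is not. Wherever $k=1$ we have $L_C=TC$. Hence $C$ has a thickening iff the set of points where it is tangent to the leaves is open in $C$. All its thickenings are then neighborhood equivalent surfaces.

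For instance, in $(\RR^4,x\,\pa_x\wedge\pa_y+\pa_z\wedge\pa_w)$ take the curve $t\mapsto(t^2(t-1),0,t,0)$. Here $(k,a)=(1,3)$ at $t=0$ and $(k,a)=(0,1)$ at $t=1$. The curve is neither pre-Poisson nor coregular, and $L_C$ is discontinuous. It is weakly pre-Poisson of rank one, with $C_+=\{t\ne0\}$ and $C_-=\{t\ne1\}$.
\end{ep}

The next two examples show that both statements in Thm.~\ref{iff} a) break down for $\delta\le3$. In the first one, the codimension of $C$ and the maximal corank of $\Pi$ are both equal to three.

\begin{ep}\label{flat}
On $\RR^5$ with coordinates $(q,x,y,u,v)$, let $C=\{y=u=v=0\}$. Put $g(c)=e^{-1/c^2}\sin(1/c)$, extended by zero at $c=0$. For a function $f(y)$ with $f(0)=0$ define
$$\Pi_f=\pa_q\wedge Y+g(y-x^2)\,\pa_v\wedge\pa_u,\qquad Y=\pa_x+2x\,\pa_y+f(y)\,\pa_u.$$
The vector fields $\pa_q$, $Y$, $\pa_v$ and $g(y-x^2)\pa_u$ commute, so $\Pi_f$ is Poisson. Along $C$ we have $\sh dy=-2x\,\pa_q$, $\sh du=-g\,\pa_v$ and $\sh dv=g\,\pa_u$. Thus $k=1$ iff $x\neq0$, and $a=1$ iff $g(-x^2)\ne0$. In particular no neighborhood of the origin in $C$ is weakly pre-Poisson.

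For $f=0$ the subspace $\{u=v=0\}$ is Poisson-Dirac, with bivector $\pa_q\wedge(\pa_x+2x\,\pa_y)$. It contains $C$ as a hypersurface, so it is a thickening.

For $f(y)=e^{-1/y^2}$ the structure $\Pi_f$ agrees with $\Pi_0$ to infinite order at every point of $C$. We claim that now no neighborhood of the origin in $C$ has a thickening. Suppose $Q$ is one. There are points with $k=a=1$ arbitrarily close to the origin, so $\dim Q=3$. Choose $x_n>0$ with $x_n\to0$ and $g(-x_n^2)=0$, and let $p_n=(0,x_n,0,0,0)$. At $p_n$ the leaf of $\Pi_f$ has tangent plane $\langle\pa_q,Y\rangle$, and $\Pi_Q\ne0$ because $K\ne0$. So this plane is tangent to $Q$, and $T_{p_n}Q=\langle\pa_q,\pa_x,\pa_y\rangle$. By continuity the same holds at the origin. Near the origin $Q$ is therefore a graph $u=U(q,x,y)$, $v=V(q,x,y)$, with $U(q,x,0)=0$.

For large $n$ consider the arc in $Q$ given by $q=0$, $y=x^2-x_n^2$, $|x|\le x_n$. It ends at $p_n$, and along it $\Pi_f=\pa_q\wedge Y$ has rank two. By Lemma \ref{const}, $Y$ is tangent to $Q$ along the whole arc. Hence
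$$\frac{d}{dx}\,U(0,x,x^2-x_n^2)=f(x^2-x_n^2)>0\qquad\text{for }|x|<x_n.$$
This is impossible, since $U$ vanishes at both ends of the arc.

So no condition on the infinite jet of $\Pi$ along $C$ characterizes the existence of a thickening, even among submanifolds with $\delta\le3$.
\end{ep}

\begin{ep}\label{many}
On $\RR^5$ with coordinates $(t,q,y,u,v)$, let $C=\{y=u=v=0\}$ and
$$\Pi=h(t)\,\pa_q\wedge\pa_y+t\,\pa_v\wedge\pa_u,\qquad h(t)=e^{-1/t^2}.$$
We have $(k,a)=(1,1)$ for $t\neq0$ and $(k,a)=(0,3)$ for $t=0$. So $C$ is not pre-Poisson, and every thickening has dimension three. For each integer $n\ge1$ let
$$Q_n=\{y=t^{-n}h(t)\,u,\ v=0\},$$
a smooth submanifold with coordinates $(t,q,u)$. For $t\ne0$ the covectors $dt$, $dq+t^{n-1}dv$ and $t^nh^{-1}dy$ restrict on $Q_n$ to $dt$, to $dq$, and to $du$ plus a multiple of $dt$. Their images under $\sh$ are $0$, $t^n(\pa_u+t^{-n}h\,\pa_y)$ and $-t^n\pa_q$, all tangent to $Q_n$. For $t=0$ we have $\Pi=0$. Hence $Q_n$ is Poisson-Dirac with bivector $t^n\,\pa_q\wedge\pa_u$, and it is a thickening of its hypersurface $C$. These bivectors vanish to different orders at the origin, so no two of the $Q_n$ are neighborhood equivalent.
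\end{ep}

\section{Deformation quantization of weakly pre-Poisson submanifolds}\label{dq}

When $C$ has a thickening, the space $C^\infty_{bas}(C)$ of functions whose differential annihilates $K$ is a Poisson algebra, and its bracket depends only on $L_C$ \cite[Prop.~6.1]{CZ}. When $C$ is weakly pre-Poisson, the bundle $E$ of section \ref{def} is a Lie algebroid. Indeed $A|_{C_+}$ is a Lie subalgebroid of $T^*P$ \cite[Prop.~3.6]{CZ}, $K|_{C_-}$ is involutive as the constant rank kernel of a Dirac structure, and the gluing map is the anchor of $A$. The proof of \cite[Thm.~6.2]{CZ} now carries over.

\begin{thm}
If $C$ is weakly pre-Poisson and the Lie algebroid cohomology groups $H^1(E)$ and $H^2(E)$ vanish, then $C^\infty_{bas}(C)$ has a deformation quantization.
\end{thm}
\begin{proof}
Let $Q$ be the thickening of Thm.~\ref{emb}. Over $C_+$ the restriction map $A\to N_Q^*C$ is an isomorphism of Lie algebroids \cite[Prop.~3.6]{CZ}. Over $C_-$ so is the anchor $\sh_Q\colon N_Q^*C\to K$, by Lemma \ref{bounds}. On the overlap their composition is $\sh$, by \eqref{sharpQ}. Hence $E\cong N_Q^*C$. By Cattaneo and Felder \cite[Cor.~3.3]{CaFe}, the basic functions on a coisotropic submanifold have a deformation quantization whenever its conormal Lie algebroid has no cohomology in degrees one and two.
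\end{proof}

\section{Arbitrary submanifolds and differential equations}\label{arb}

Example \ref{flat} hides an ordinary differential equation in the thickening problem. We now show that any system of partial differential equations can be hidden in it.

Call a function of $(x,y)\in\RR^n\times\RR^n$ \emph{separated} if near the origin it has the form $\alpha(x)-\beta(y)$, with $\alpha$ and $\beta$ smooth. Call a smooth map $\Phi\colon\RR^n\times\RR^n\times\RR^m\to\RR^l$ \emph{separable} if there is a smooth $\RR^m$-valued function $U(x,y)$, defined near the origin and with $U(0,0)=0$, such that
\begin{equation}\label{sep}
\Phi(x,y,U(x,y))=\alpha(x)-\beta(y)
\end{equation}
for some smooth $\alpha$ and $\beta$. The first step expresses derivatives by restricting the variables on which an unknown may depend. This device is known from Artin approximation with constraints; see \cite{Ro}.

\begin{lemma}\label{pde}
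Let $\cE\colon\RR^n\times\RR^\mu\times\RR^{\mu\times n}\to\RR^\nu$ be smooth. For $u=(f,H,J)\in\RR^\mu\times\RR^{\mu\times n}\times\RR^{\nu\times n}$ put
$$g=f-H\cdot(x-y),\qquad \rho=x_1\,\cE(x,f,H)-J\cdot(x-y),$$
$$\Phi(x,y,u)=(f,\ x_1f,\ g,\ y_1g,\ x_1y_1\rho).$$
Then $\Phi$ is separable iff the problem
\begin{equation}\label{system}
\cE(x,f(x),Df(x))=0,\qquad f(0)=0,\quad Df(0)=0
\end{equation}
has a smooth solution near the origin of $\RR^n$.
\end{lemma}
\begin{proof}
Suppose that $U=(f,H,J)$ is a function of $(x,y)$ satisfying \eqref{sep} and vanishing at the origin. Mixed second derivatives of separated functions vanish, so
$$0=\pa_{x_1}\pa_{y_i}(x_1f)=\pa_{y_i}f+x_1\pa_{x_1}\pa_{y_i}f=\pa_{y_i}f .$$
Thus $f=f(x)$, and likewise $g=g(y)$. Differentiating $f(x)-g(y)=H(x,y)\cdot(x-y)$ in $x$ and setting $y=x$ gives $Df(x)=H(x,x)$. The function $x_1y_1\rho$ is separated and vanishes for $x=0$ and for $y=0$, so it is zero. Restricting $\rho=0$ to $y=x$ shows that $f$ solves \eqref{system}.

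Conversely, let $f$ solve \eqref{system} and put $H(x,y)=\int_0^1Df(y+\sigma(x-y))\,d\sigma$. Then $g=f(y)$. The function $\cE(x,f(x),H(x,y))$ vanishes for $y=x$, so it equals $J'(x,y)\cdot(x-y)$ for some smooth $J'$. With $J=x_1J'$ we get $\rho=0$. So $U=(f(x),H,J)$ satisfies \eqref{sep} and vanishes at the origin.
\end{proof}

Now let $\Phi\colon\RR^n\times\RR^n\times\RR^m\to\RR^l$ be any smooth map. Let $P$ be the vector space with coordinates
$$s,t\in\RR,\qquad x,\bar x,y,\bar y\in\RR^n,\qquad u,\bar u\in\RR^m,\qquad w,\bar w\in\RR^l.$$
For $z$ any one of the coordinates $x_i,y_i,u_i$ put
$$D_z=(s+t)\,\pa_z+s\,\Phi_z\cdot\pa_w,$$
where subscripts on maps denote partial derivatives and the dot is a sum over components. Define
\begin{equation}\label{big}
\Pi=s\sum_i\pa_{\bar x_i}\wedge D_{x_i}+t\sum_i\pa_{\bar y_i}\wedge D_{y_i}+\sum_i\pa_{\bar u_i}\wedge D_{u_i}+st\sum_i\pa_{\bar w_i}\wedge\pa_{w_i}.
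\end{equation}
We have $[D_z,D_{z'}]=s(s+t)(\Phi_{z'z}-\Phi_{zz'})\cdot\pa_w=0$. So all the vector fields in \eqref{big} commute. They also annihilate $s$ and $t$, hence $\Pi$ is Poisson. Let $C$ be the subspace with coordinates $(s,t,\bar x,\bar y)$, on which all the other coordinates vanish.

The idea is that a thickening must be a graph over these coordinates and $(x,y)$. The leaves in $\{s=0\}$ force $w$ to be independent of $y$, and the leaves in $\{t=0\}$ force $w-\Phi$ to be independent of $x$. At $s=t=0$ both constraints hold.

\begin{prop}\label{encode}
For the Poisson structure \eqref{big} the following are equivalent:
\begin{itemize}
\item[a)] $\Phi$ is separable;
\item[b)] $C$ has a thickening;
\item[c)] some neighborhood of the origin in $C$ has a thickening.
\end{itemize}
\end{prop}
\begin{proof}
We record that $\sh ds=\sh dt=0$ and
\begin{equation}\label{dz}
\sh dx_i=-s(s+t)\,\pa_{\bar x_i},\qquad \sh dy_i=-t(s+t)\,\pa_{\bar y_i}.
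\end{equation}

a) $\Rightarrow$ b). Take $U,\alpha,\beta$ as in \eqref{sep}. Adding a constant to both $\alpha$ and $\beta$, we may assume $\alpha(0)=0$. Let
$$Q=\{u=U(x,y),\ w=\alpha(x),\ \bar u=0,\ \bar w=0\},$$
with $(x,y)$ in a small ball. It contains $C$ and has coordinates $(s,t,\bar x,\bar y,x,y)$. Differentiating \eqref{sep} gives $\Phi_{x_i}+\Phi_uU_{x_i}=\alpha_{x_i}$ and $\Phi_{y_i}+\Phi_uU_{y_i}=-\beta_{y_i}$. Hence along $Q$
\begin{align*}
\sh\big(d\bar x_i+s\,U_{x_i}\cdot d\bar u+\alpha_{x_i}\cdot d\bar w\big)&=s(s+t)\big(\pa_{x_i}+U_{x_i}\cdot\pa_u+\alpha_{x_i}\cdot\pa_w\big),\\
\sh\big(d\bar y_i+t\,U_{y_i}\cdot d\bar u+\beta_{y_i}\cdot d\bar w\big)&=t(s+t)\big(\pa_{y_i}+U_{y_i}\cdot\pa_u\big).
\end{align*}
The covectors on the left restrict on $Q$ to $d\bar x_i$ and $d\bar y_i$, and the vectors on the right are tangent to $Q$. Together with \eqref{dz}, this shows that $L_Q$ contains the graph of
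$$\Pi_Q=s(s+t)\sum_i\pa_{\bar x_i}\wedge\pa_{x_i}+t(s+t)\sum_i\pa_{\bar y_i}\wedge\pa_{y_i}.$$
For dimension reasons it equals this graph. So $Q$ is Poisson-Dirac, and $C=\{x=y=0\}$ is coisotropic in it.

b) $\Rightarrow$ c) is trivial.

c) $\Rightarrow$ a). Let $Q$ be a thickening of a neighborhood of the origin in $C$. We proceed in three steps.

\emph{Step 1: $\dim Q=\dim C+2n$.} Where $st(s+t)\ne0$ we have $T\cO=\ker ds\cap\ker dt$. At such points of $C$ we get $\delta=0$, and by \eqref{dz} $K$ is spanned by the $\pa_{\bar x_i}$ and $\pa_{\bar y_i}$. So $k=a=2n$ there, and Lemma \ref{bounds} gives the claim.

\emph{Step 2: $(s,t,\bar x,\bar y,x,y)$ are coordinates on $Q$ near the origin.} First note three facts about $K\subset T\cO$.
\begin{itemize}
\item Where $s=0$, the $d\bar x_i$ annihilate $K$, since $\sh d\bar x_i=sD_{x_i}=0$.
\item Where $t=0$, the $d\bar y_i$ annihilate $K$, for the same reason.
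\item Where $s=-t\neq0$, we have $K=0$. Indeed, there $\sh$ kills $dx,dy,du$ and maps $d\bar u,d\bar w$ into the span of the $\pa_{w_i}$, while the $\bar w$-part of $\sh dw_i$ is $-st\,\pa_{\bar w_i}$. So an element of $A$ has no $dw$-terms. Its image under $\sh$ then lies in the span of the $\pa_{w_i}$, which meets $TC$ trivially.
\end{itemize}
Write $(z_1,\dots,z_{2n})=(x,y)$ and $(\bar z_1,\dots,\bar z_{2n})=(\bar x,\bar y)$. Choose a frame $\eta_1,\dots,\eta_{2n}$ of $N_Q^*C$ near the origin. On the $(s,t)$-plane in $C$, define smooth square matrices $T$ and $R$ by
$$dz_i|_{TQ}=\sum_jT_{ij}\,\eta_j,\qquad R_{ij}=d\bar z_j(\sh_Q\eta_i).$$
By \eqref{sharpQ} and \eqref{dz}, $TR=-(s+t)\,\mathrm{diag}(sI_n,tI_n)$. Since $\sh_Q\eta_i\in K$, the three facts show that every entry of $R$ vanishes on two distinct lines through the origin. Hence $R=O(s^2+t^2)$. On the line $s=t$ we have $T\cdot(R/s^2)=-2I_{2n}$ with $R/s^2$ bounded, so $\det T$ stays away from zero as $s\to0$. Thus $T$ is invertible at the origin, which proves the claim. From now on we work in a small cube in these coordinates, and view $u$ and $w$ as functions on it.

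\emph{Step 3: the two constraints.} Let $S$ be a slice $\{s=0,\ t=t_0\}$ of the cube, with $t_0\ne0$. On $S$,
$$\Pi=t_0^2\sum_i\pa_{\bar y_i}\wedge\pa_{y_i}+t_0\sum_i\pa_{\bar u_i}\wedge\pa_{u_i}.$$
This has constant rank, and $T\cO$ is annihilated by $ds$, $dt$, $dx$, $d\bar x$ and $dw$. At points of $S\cap C$ we have $k\ge n$ by \eqref{dz}. Since $K=\sh_QN_Q^*C$ is isotropic in the leaf of $Q$, the rank of $\Pi_Q$ is at least $2n$ there. By Lemma \ref{const}, $\dim(TQ\cap T\cO)\ge2n$ on all of $S$. But $TQ\cap T\cO$ lies in the span of the $2n$ coordinate vector fields of $Q$ in the $y$ and $\bar y$ directions. So it equals this span, and $w$ is independent of $y$ on $S$.

Similarly, on a slice $\{s=s_0,\ t=0\}$ with $s_0\ne0$ we have $D_z=s_0(\pa_z+\Phi_z\cdot\pa_w)$ and
$$\Pi=s_0\sum_i\pa_{\bar x_i}\wedge D_{x_i}+\sum_i\pa_{\bar u_i}\wedge D_{u_i}.$$
This has constant rank, and $T\cO$ is annihilated by $ds$, $dt$, $dy$, $d\bar y$ and $d(w-\Phi)$. Again $k\ge n$ at the points of $C$ in the slice. The same argument shows that $w-\Phi(x,y,u)$ is independent of $x$ on the slice.

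Letting $t_0$ and $s_0$ tend to zero, both conclusions hold on $\{s=t=0\}$. Setting also $\bar x=\bar y=0$, we can write $u=U(x,y)$, $w=\alpha(x)$ and $w-\Phi(x,y,u)=\beta(y)$. This is \eqref{sep}, and $U(0,0)=0$ because $Q$ contains the origin.
\end{proof}

\begin{thm}\label{univ}\hfill
\begin{itemize}
\item[a)] To every system \eqref{system} one can explicitly associate a Poisson structure on some $\RR^N$ and a coordinate subspace $C$, such that $C$ has a thickening iff the system has a smooth solution near the origin. If $\cE$ is polynomial with integer coefficients, so is the Poisson structure.
\item[b)] There is no algorithm which, given $N$, a Poisson structure on $\RR^N$ whose components are polynomials with integer coefficients, and a coordinate subspace $C$, decides whether $C$ has a thickening. The same holds for the existence of a thickening of some neighborhood of the origin in $C$.
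\end{itemize}
\end{thm}
\begin{proof}
Part a) is Lemma \ref{pde} combined with Prop.~\ref{encode}.

For b) we use Matiyasevich's theorem \cite{Mat}: no algorithm decides whether a polynomial $p\in\ZZ[X_1,\dots,X_n]$ has a zero in $\NN^n$, where $\NN$ includes $0$. We adapt the equation of \cite[Thm.~4.11]{DL} to our initial conditions. Given $p$ of degree $b\ge1$, let
$$\mathcal D=p\big(x_1\pa_{x_1}-b-1,\ x_2\pa_{x_2},\ \dots,\ x_n\pa_{x_n}\big).$$
This operator acts diagonally on monomials, and it multiplies $x_1^{b+1}x^\gamma$ by $p(\gamma)$. Consider the equation
\begin{equation}\label{euler}
(1-x_1)\cdots(1-x_n)\,\mathcal D\varphi=x_1^{b+1},
\end{equation}
that is, $\mathcal D\varphi=x_1^{b+1}\sum_{\gamma\in\NN^n}x^\gamma$ near the origin. If $p(\gamma)=0$ for some $\gamma\in\NN^n$, comparing the Taylor coefficients of $x_1^{b+1}x^\gamma$ shows that there is no smooth solution. Otherwise $|p(\gamma)|\ge1$ for all $\gamma\in\NN^n$. Then
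$$\varphi=x_1^{b+1}\sum_{\gamma\in\NN^n}\frac{x^\gamma}{p(\gamma)}$$
converges near the origin and solves \eqref{euler}, and its derivatives of order at most $b$ vanish at the origin.

Taking the derivatives of $\varphi$ of order less than $b$ as unknowns turns \eqref{euler} into a system \eqref{system} with integer polynomial $\cE$. This system is solvable iff $p$ has no zero in $\NN^n$. All the constructions are effective, so b) follows from a) and Prop.~\ref{encode}.
\end{proof}

\end{document}
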